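\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\haken}{\mathbin{\lrcorner}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\bf Connections with skew-symmetric torsion for arbitrary structure groups and signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Lie subgroups $G$ of a pseudo-orthogonal group such that a $G$-structure admits at most one connection with totally skew-symmetric torsion. The only obstructions are the adjoint algebras of simple and of solvable metric Lie algebras. Any two of these connections differ, for every $G$, by a sum of Lie brackets if and only if the index is at most $3$ or the dimension is at most $8$. For geometries defined by a line of non-null spinors we obtain an existence criterion and a single formula for the torsion in all dimensions and signatures.
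\end{abstract}

{\small {\it Subj. Class.:} Pseudo-Riemannian $G$-structures, Spin geometry, Metric Lie algebras}

\section{Introduction}

In string theory a supersymmetry of a background with $3$-form flux $T$ is a spinor field satisfying, among other conditions, the equation
\[
\nabla^g_X\psi+\tfrac14(X\haken T)\cdot\psi\ =\ 0 .
\]
The spinor reduces the structure group to its stabilizer $G$, and $\nabla=\nabla^g+\frac12T$ is a $G$-connection with totally skew-symmetric torsion, a so-called {\it characteristic connection}. Friedrich and Ivanov decided when such a connection exists for $G_2$-structures, almost contact metric structures and almost hermitian structures. They proved that it is unique in these three cases and computed its torsion (\cite{FI}, Theorems 4.7, 4.8, 8.2 and 10.1). Further groups were treated in \cite{Iv,Fr2,MS}.

For Riemannian metrics the uniqueness question is settled by the skew-torsion holonomy theorem of Nagy \cite{Na} and of Olmos and Reggiani \cite{OR} (see also \cite{AFH}). Irreducible groups in other signatures are covered by Galaev's list \cite{Ga}, which is derived from Kac's classification of Lie superalgebras. These results rest on complete reducibility, and this property is lost on a space-time. The stabilizer of a Majorana--Weyl spinor in ten dimensions is $Spin(7)\ltimes\R^8$, and here the structure does not determine the flux (see \cite{GLP}).

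In this paper $G$ is any Lie subgroup of the orthogonal group of a scalar product of dimension $n$ and index $\nu$. It need not be closed, connected or reductive. Our results are the following.
\begin{itemize}
\item[a)] A characteristic connection is unique if and only if the Lie algebra $\g$ does not contain the adjoint algebra of a simple or a non-abelian solvable metric Lie algebra (Theorem 3.2).
\item[b)] We split the space of all characteristic connections into an explicit semisimple part and a part attached to an isotropic subspace (Theorem 4.3). This computes the space for all Lorentzian groups. It is spanned by Lie brackets for every $G$ if and only if $\nu\le3$ or $n\le8$ (Theorems 5.1 and 6.1).
\item[c)] A line of non-null spinors is parallel for at most one connection with totally skew-symmetric torsion. We compute this torsion and give the condition for existence (Theorem 7.2). The three geometries of \cite{FI} are special cases.
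\item[d)] Apart from the full orthogonal algebra, only the real forms of $\mathfrak{spin}(7,\C)$ in dimension $8$ have the property that a characteristic connection always exists (Theorem 8.1).
\end{itemize}
Metric Lie algebras of index $\nu\le3$ are classified (see \cite{Me,KO1,KO2}), so the brackets occurring in a) and b) are known explicitly in this range. For a general group the existence problem remains the linear condition of Proposition 2.1. We turn it into a closed formula in the situation c).

\section{$G$-connections with totally skew-symmetric torsion}

Let $V$ be a real $n$-dimensional space with a non-degenerate scalar product. A subspace $N$ is {\it isotropic} if $N\subset N^\perp$, and the index $\nu$ is the largest dimension of such a subspace. We identify $V$ with $V^*$ and $\Lambda^2V$ with $\so(V)$,
\[
(X\wedge Y)Z=\ip XZY-\ip YZX,\qquad \ip{\xi}{X\wedge Y}=\ip{\xi X}Y .
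\]
A $3$-form $T$ is also regarded as a bracket, $\ip{T(X,Y)}Z=T(X,Y,Z)$. The endomorphisms $T_X:=X\haken T=T(X,\cdot)$ are its {\it contractions}, and $\ker T:=\{X:T_X=0\}$.

Fix a Lie subgroup $G\subset O(V)$ and a $G$-structure $\mathcal R$ on a pseudo-Riemannian manifold $(M^n,g)$. The Levi-Civita form, restricted to $\mathcal R$ and taken modulo $\g$, is a tensor $\Gamma$ of type $V^*\otimes\so(V)/\g$. We introduce the $G$-map
\[
\Theta:\Lambda^3V\longrightarrow V^*\otimes\so(V)/\g,\qquad \Theta(T)(X):=T_X \bmod\g ,
\]
its kernel
\[
K(\g):=\{T\in\Lambda^3V\ :\ T_X\in\g\ \text{ for all }X\in V\},
\]
and the space $\fm:=\g^\perp\subset\Lambda^2V$. The connection $\nabla^g+\frac12T$ preserves $\mathcal R$ exactly if $\Theta(T)=-2\Gamma$. The corresponding bundle map has constant rank, so pointwise solutions yield a global smooth solution. Since $\ip{T_X}\alpha=\ip T{X\wedge\alpha}$, the annihilator of the image of $\Theta$ is the kernel of the exterior product $V\otimes\fm\to\Lambda^3V$. We obtain the following version of Proposition 4.1 in \cite{FI} (see also \cite{Fr1}), which needs no invariant complement of $\g$.

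\head{Proposition 2.1.} {\it A $G$-structure admits a characteristic connection if and only if
\[
\sum_j\ip{\Gamma(X_j)}{\alpha_j}=0\quad\text{whenever}\quad\alpha_j\in\fm,\quad\sum_jX_j\wedge\alpha_j=0 .
\]
In this case the characteristic connections form an affine space over the sections of $\mathcal R\times_GK(\g)$.}

\medskip
The number of independent conditions is $n\dim\fm-\binom n3+\dim K(\g)$. Thus the {\it skew-symmetric prolongation} $K(\g)$ enters both the existence and the uniqueness problem.

\section{Uniqueness of the characteristic connection}

For a skew-symmetric bracket $T$ we put
\[
J(X,Y,Z):=T(X,T(Y,Z))+T(Y,T(Z,X))+T(Z,T(X,Y)).
\]
In terms of the natural action of endomorphisms on tensors this reads
\begin{equation}\label{jac}
J(X,\cdot,\cdot)=(T_X)_*T,\qquad J(X,Y,\cdot)=[T_X,T_Y]-T_{T(X,Y)} .
\end{equation}
If $T$ is a $3$-form, then $J(X,Y,Z,U):=\ip{J(X,Y,Z)}U$ is a $4$-form, denoted by $-\sigma^T$ in \cite{FI}. We call $T$ a {\it Lie form} if $J=0$, i.e., if $(V,T)$ is a metric Lie algebra. The Lie forms in $K(\g)$ span a $G$-invariant subspace $L(\g)\subset K(\g)$.

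\head{Lemma 3.1.} {\it Every non-zero $\g$-submodule of $K(\g)$ contains a non-zero Lie form.}

\head{Proof.} Among the non-zero elements of the submodule choose $T$ with a kernel of largest dimension. Let $X\notin\ker T$. The form $(T_X)_*T$ belongs to the submodule, and by (\ref{jac}) its kernel contains both $\ker T$ and $X$. Hence it vanishes. For $X\in\ker T$ it vanishes trivially, and so $J=0$. \qed

The fact that $X\haken\sigma^T$ lies in the prolongation and has $X$ in its kernel was used by Nagy in the Euclidean case (\cite{Na}, Section 3). The extremal choice of $T$ replaces the positivity and curvature arguments of that paper.

If a non-degenerate subspace $\fl\subset V$ is a metric Lie algebra for the induced scalar product, we let $\ad\fl$ act by zero on $\fl^\perp$.

\head{Theorem 3.2.} {\it Let $G\subset O(V)$ be an arbitrary Lie subgroup. The following conditions are equivalent:
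\begin{itemize}
\item[1)] Every $G$-structure admits at most one characteristic connection.
\item[2)] Some $G$-structure admits exactly one characteristic connection.
\item[3)] No non-degenerate subspace $\fl\subset V$ carries the structure of a simple or of a non-abelian solvable metric Lie algebra such that $\ad\fl\subset\g$.
\end{itemize}}

\head{Proof.} The flat $G$-structure has a characteristic connection. By Proposition 2.1, each of the first two conditions is therefore equivalent to $K(\g)=0$. The bracket of an algebra $\fl$ as in 3) is a non-zero element of $K(\g)$.

Conversely, let $K(\g)\ne0$. Lemma 3.1 makes $V$ a non-abelian metric Lie algebra with $\ad V\subset\g$. Suppose that it is not solvable. As in \cite{MR} we consider a minimal ideal $I$, which we choose orthogonal to the radical. Then $I^\perp$ is a maximal ideal containing the radical, so $V/I^\perp$ is simple. Since $I\cap I^\perp$ is an ideal, $I$ is non-degenerate or isotropic. In the first case $V=I\oplus I^\perp$ and we take $\fl=I$. In the second case let $\kappa$ be the pull-back to $V$ of the Killing form of $V/I^\perp$, and define $X'\in I$ by $\ip{X'}\cdot=\kappa(X,\cdot)$. The non-zero $3$-form
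\[
S(X,Y,Z):=\kappa(X,[Y,Z])=\ip{[X',Y]}Z
\]
has the contractions $S_X=\ad X'\in\g$. As a bracket it takes its values in $I\subset I^\perp=\ker S$. Hence $\fl=(V,S)$ is a two-step nilpotent metric Lie algebra with $\ad\fl\subset\g$. \qed

\head{Remark 3.3.} The metric plays no role in Lemma 3.1. Two affine connections have the same parametrized geodesics exactly if their difference is skew-symmetric. Consequently, for any Lie subgroup $G\subset GL(n,\R)$, a $G$-connection is determined by its geodesics if and only if $\g$ does not contain the adjoint algebra of a non-abelian Lie bracket on $\R^n$.

\section{The space of characteristic connections}

For $T\in K(\g)$ and $\g$-invariant subspaces $U,U'$ we have
\begin{equation}\label{inv}
T(U,U')\subset U\cap U',\qquad T(U,U^\perp)=0 .
\end{equation}
Indeed, every $T_X$ preserves $U$ and $U'$, and $T(X,U,U^\perp)=\ip{T_XU}{U^\perp}=0$. We will use the skew-torsion holonomy theorem in the following form.

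\head{Theorem 4.1.} (\cite{Na,OR}) {\it Let $V$ be Euclidean and let $\g\neq\so(V)$ be an irreducible subalgebra with $K(\g)\neq0$. Then $V$ is a compact simple Lie algebra, $\g=\ad V$, and $K(\g)$ is spanned by the bracket.}

\medskip
Its extension to irreducible algebras in other signatures can also be read off from \cite{Ga}. We include the short argument.

\head{Proposition 4.2.} {\it Let $\g\subset\so(V)$ be irreducible and $K(\g)\ne0$. Then one of the following cases occurs:
\begin{itemize}
\item[1)] $\g=\so(V)$ and $K(\g)=\Lambda^3V$.
\item[2)] $V$ is complex, the scalar product is the real part of a complex bilinear form $B$, $\g=\so(V,B)$, and $K(\g)$ consists of the real parts of the complex $3$-forms.
\item[3)] $V$ is a simple metric Lie algebra, $\g=\ad V$, and $K(\g)$ consists of the multiples of the bracket (complex multiples if $V$ is a complex Lie algebra).
\end{itemize}
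In all cases $\g$ is semisimple, $K(\g)=L(\g)$, and the contractions of any non-zero submodule of $K(\g)$ span $\g$.}

\head{Proof.} We begin with the last assertion. Decomposable $3$-forms are Lie forms, so $K(\g)=L(\g)$. The contractions of a submodule span an ideal. The listed algebras are simple, except possibly for the orthogonal algebras in (real or complex) dimension $4$, and there the module $K(\g)\cong V$ is irreducible. The same reasoning applies over $\C$.

An irreducible complex subalgebra $\h\subset\so(U)$ is semisimple by Schur's lemma, and its compact form preserves a Euclidean real form of $U$. Since $K$ commutes with complexification, Theorem 4.1 shows that $K(\h)\neq0$ only if $\h=\so(U)$, or if $\h=\ad U$ for a simple Lie algebra $U$ whose bracket spans $K(\h)$. This settles the case that $V^\C$ is irreducible.

Otherwise $V^\C=U\oplus\overline U$ with $U$ irreducible. For $0\ne T\in K(\g)$, formula (\ref{inv}) gives $T(U,\overline U)=0$, and hence $0\ne T(U,U)\subset U\cap\overline U{}^\perp$. Thus $U\perp\overline U$, and $V$ is complex with a scalar product $\operatorname{Re}B$. Let $\h$ be the restriction of $\g^\C$ to $U$. Then $K(\g^\C)=K'\oplus\overline{K'}$ for a non-zero submodule $K'\subset K(\h)$. The contractions of $K'$ lie in $\g^\C$ and span $\h$. Therefore $\g^\C=\h\oplus\overline\h$, and we are in case 2) or 3). \qed

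Now let $\g$ be arbitrary. We fix a maximal $\g$-invariant isotropic subspace $N$, possibly zero, and introduce the submodule
\[
K_N:=\{T\in K(\g)\ :\ T(N^\perp,N^\perp,N^\perp)=0\}.
\]
By maximality, $U\cap U^\perp=0$ for every invariant subspace $U\subset N^\perp/N$. Hence $N^\perp/N$ is an orthogonal sum of irreducible modules. We choose a Levi subalgebra $\fs\subset\g$ and an $\fs$-invariant complement $W$ of $N$ in $N^\perp$, and we transfer this decomposition to $W$,
\[
W=W_1\oplus\ldots\oplus W_m .
\]
Denote by $\pi:\g\to\so(W)$ the representation on $N^\perp/N\cong W$, and by $\g_j\subset\so(W_j)\subset\so(V)$ the restriction of $\pi(\g)$ to $W_j$.

\head{Theorem 4.3.} {\it Let $\g\subset\so(V)$ be any subalgebra. After renumbering there is $0\le k\le m$ such that $\g_1,\ldots,\g_k$ are contained in $\g$, belong to the list of Proposition 4.2, and
\[
K(\g)=K(\g_1)\oplus\ldots\oplus K(\g_k)\oplus K_N .
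\]
If $\g$ acts completely reducibly, then $K_N=0$.}

\head{Proof.} Let $T\in K(\g)$. Since $T(N,N^\perp)=0$, the restriction of $T$ to $N^\perp$ descends to an element of $K(\pi(\g))$. By (\ref{inv}) it is a sum of forms $T_j\in K(\g_j)\subset\Lambda^3W_j$. The maps $T\mapsto T_j$ are equivariant, and we number them so that exactly the first $k$ are non-zero.

Let $j\le k$ and consider the ideal $\g':=\{\xi\in\g:\xi N=0\}$. For $X\in W_j$ we have $T_X\in\g'$ and $\pi(T_X)=X\haken T_j$. By Proposition 4.2 these elements span $\g_j$, which is consequently a semisimple ideal of $\pi(\g')$. Now $\fs':=\fs\cap\g'$ is a Levi subalgebra of $\g'$ (\cite{Bo}, \S6.8). Its image $\pi(\fs')$ is a Levi subalgebra of $\pi(\g')$ and thus contains $\g_j$. The semisimple algebra $\fs'$ acts trivially on $N$ and on $W^\perp/N\cong N^*$, hence on $W^\perp$. It follows that $\g_j\subset\pi(\fs')=\fs'\subset\g$ and $K(\g_j)\subset K(\g)$. Since $T-\sum T_j\in K_N$, we obtain the decomposition.

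In the completely reducible case let $A$ be an invariant complement of $N^\perp$. We may assume it to be isotropic: replace $a\in A$ by $a-\frac12a'$, where $a'\in N$ is defined by $\ip{a'}b=\ip ab$ for $b\in A$. Then (\ref{inv}) yields $T(A,N^\perp)=0=T(A,A)$. Thus $A\subset\ker T$ for all $T\in K(\g)$, and $K_N=0$. \qed

In Lorentzian signature either $N=0$ and $K_N=0$, or $N=\R p$ and $V=\R p\oplus W\oplus\R q$ with null vectors $p,q\perp W$, $\ip pq=1$. In the second case (\ref{inv}) gives $p\haken T=0$. A form $T\in K_N$ is therefore equal to $p\wedge\omega$ with $\omega\in\so(W)$, and its contractions are $T_q=\omega$ and $T_x=-p\wedge\omega x$ for $x\in W$. This proves

\head{Corollary 4.4.} {\it For a Lorentzian algebra $\g$ preserving a null line $\R p$, the remaining summand in Theorem 4.3 is}
\[
K_N=\{p\wedge\omega\ :\ \omega\in\g\cap\so(W),\ \ p\wedge\omega(W)\subset\g\}.
\]

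\head{Example 4.5.} For $\g=\h\ltimes(p\wedge W)$ with $\h\subset\so(W)$ we obtain $K(\g)=K(\h)\oplus(p\wedge\h)$. If $\h=\mathfrak{spin}(7)$, these are the $21$ undetermined components of the flux known from \cite{GLP}. If $\h\neq0$ is abelian, then $\g$ is solvable and $K(\g)\ne0$. Hence the solvable algebras cannot be omitted from Theorem 3.2.

\section{Characteristic connections in small index or dimension}

By Theorem 4.3 we have $K(\g)=L(\g)$ for completely reducible algebras. We now remove the assumption on $\g$.

\head{Theorem 5.1.} {\it Suppose that $\nu\le3$ or $n\le8$. Then $K(\g)=L(\g)$ for every subalgebra $\g\subset\so(V)$. Thus, at each point, the torsion forms of two characteristic connections of a $G$-structure differ by a sum of metric Lie brackets whose adjoint algebras lie in $\g$.}

\medskip
We recall some facts on the algebraic hull $\hat\g\subset\so(V)$ of $\g$ (see \cite{Ho}, Chapter VIII). One has $[\hat\g,\hat\g]=[\g,\g]$. In any tensor representation $\g$ and $\hat\g$ have the same submodules and annihilate the same subquotients. Moreover, $\hat\g=\fr\ltimes\fu$, where $\fr$ acts completely reducibly on all tensors and $\fu$ is an ideal of nilpotent endomorphisms. In particular, $\fu$ annihilates every irreducible subquotient of $V$.

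Assume that the theorem is false, and let $\g$ be a counterexample of least dimension. We fix $N$ as in Section 4. The assumption on the signature implies
\begin{equation}\label{small}
\dim N\le3,\qquad\text{or}\qquad\dim N=4\ \text{ and }\ N^\perp=N .
\end{equation}

\head{Lemma 5.2.} {\it There is an $\fr$-invariant form $T\in K_N\setminus L(\g)$. Its contractions generate $\g$.}

\head{Proof.} By minimality, $K(\h)\subset L(\g)$ for all proper subalgebras $\h\subset\g$. Hence the contractions of any $T\in K(\g)\setminus L(\g)$ generate $\g$. By Theorem 4.3 there is such a form in $K_N$. If $T_X\neq0$, the stabilizer of $X$ is a proper subalgebra of $\g$, and by (\ref{jac}) it contains all contractions of $(T_X)_*T$. Therefore $(T_X)_*T$ lies in the submodule $L_N:=L(\g)\cap K_N$ for all $X$. It follows that $\g$, and then $\hat\g$, maps $\R T\oplus L_N$ into $L_N$. We replace $T$ by a generator of an $\fr$-invariant complement of $L_N$. \qed

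We decompose $T_X=r_X+u_X$ according to $\hat\g=\fr\ltimes\fu$. Both parts depend $\fr$-equivariantly on $X$. For $X\in N^\perp$ the map $T_X$ annihilates $N$, $N^\perp/N$ and $V/N^\perp$. Then $r_X$ annihilates all composition factors of $V$, so that
\[
r_X=0\qquad\text{for }X\in N^\perp .
\]
Choose an $\fr$-invariant splitting $V=A\oplus W\oplus N$ with $A$ isotropic and $W=(A\oplus N)^\perp$. The algebra $\hat\g$ acts on $A$ through the identification $A\cong V/N^\perp$. For $a,b\in A$ and $x\in W$ we have, modulo $N$,
\[
T(a,b)\equiv[a,b]+\alpha(a,b),\qquad T(a,x)\equiv r_ax,
\]
with an $\fr$-invariant skew-symmetric bracket on $A$ and an $\fr$-invariant map $\alpha:\Lambda^2A\to W$. The next computation is the one for quadratic extensions in \cite{KO2}, Section 3, combined with the invariance of $T$.

\head{Lemma 5.3.} {\it $T$ is a Lie form provided that, for all $a,b,c\in A$,
\begin{itemize}
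\item[(i)] $A$ is a Lie algebra,
\item[(ii)] $r_{[a,b]}=[r_a,r_b]$ on $W$,
\item[(iii)] $d\alpha(a,b,c):=\sum_{\rm cycl}\big(r_a\alpha(b,c)+\alpha(a,[b,c])\big)=0$.
\end{itemize}}

\head{Proof.} By (\ref{jac}) the $2$-forms $J(X,Y,\cdot,\cdot)$ belong to $\g$. Hence $J$ vanishes if one argument lies in $N$ and another in $N^\perp$. It vanishes on three vectors of $W$, since $T(W,W)\subset N$ and $T(W,N)=0$. The components of type $(A,A,A,N)$, $(A,A,W,W)$ and $(A,A,A,W)$ vanish by (i), (ii) and (iii), respectively.

The restriction of $J$ to $A$ matters only if $\dim A=4$ and $W=0$. Let $\tau$ be the restriction of the $3$-form $T$ to $A$. Then
\[
J(a,b,c,e)=-\sum_{{\rm cycl}\ a,b,c}\big(\tau([b,c],a,e)+\tau([a,e],b,c)\big)=d\tau(a,b,c,e).
\]
In top degree the Lie algebra differential is $d\tau=-\chi\wedge\tau$, where $\chi(a)=\tr(\ad a)=\tr(r_a|_A)$. If $\chi=0$, we are done. If $\chi\neq0$, then $\fr$ acts non-trivially on $\Lambda^4A$, and the invariant form $J|_A$ vanishes again. \qed

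By (\ref{small}), condition (ii) is empty if $\dim A=4$, and (iii) is empty unless $\dim A=3$.

\head{Proof of Theorem 5.1.} We show that $T\in L(\g)$, in contradiction to Lemma 5.2.

{\it Suppose first that $\g$ is not solvable.} The elements $r_a$, $a\in A$, form an ideal of $\fr$. They generate the projection of $\g$, so this ideal contains the non-zero semisimple algebra $\fs=[\fr,\fr]\subset\g$. Since $\dim A\le4$, we have $\dim\fs=3$ and $A=A'\oplus A''$ as an $\fs$-module. Here $a\mapsto r_a$ maps $A'$ isomorphically onto $\fs$, and $A''$ is trivial of dimension at most one. The invariance of the bracket implies that $[A,A]\subset A'$ and that $e\in A''$ acts on $A'$ by a scalar. Thus $A'$ is an irreducible $\g$-submodule of $A$, and $[a,b]=r_ab$ for $b\in A'$. By equivariance $A'\cong\fs$ as an algebra. The scalar $r_e|_{A'}$ is a derivation and hence zero. This proves (i) and (ii). If $A=A'$, we choose a basis $a,b,c$ such that the bracket of any two of its elements is a multiple of the third. Then $\alpha(a,[b,c])=0$ and $r_a\alpha(b,c)=\alpha([a,b],c)+\alpha(b,[a,c])=0$, which proves (iii).

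{\it From now on $\g$ is solvable.} Then $\fr$ is abelian and consists of semisimple endomorphisms. We write $A=A_0\oplus A_1$, where $A_0$ is the space of invariants and $A_1=\fr A$. The complex weight spaces satisfy $[A^\lambda,A^\mu]\subset A^{\lambda+\mu}$. By equivariance $r_v=0$ for $v\in A_1$, and $u_a$ commutes with $\fr$ for $a\in A_0$. For every weight $\lambda\ne0$ there is $a\in A_0$ with $\lambda(r_a)\ne0$, since otherwise $\g$, and hence $\hat\g$, would annihilate a composition factor of weight $\lambda$. As $T\neq0$ forces $A\ne0$, we conclude that $A_0\neq0$.

On the subalgebra $A_0$ we have $\ad a=u_a$. By Engel's theorem $A_0$ has a basis such that $[a_i,a_j]$ lies in the span of the $a_k$ with $k>\max(i,j)$. A bracket of this triangular form satisfies the Jacobi identity in dimension $\le4$. It is abelian in dimension $\le2$, and abelian or of Heisenberg type in dimension $3$. We distinguish four cases.

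\smallskip
{\it Case 1: $A_0=\R a$.} We claim that $[A^\lambda,A^{-\lambda}]=0$ for $\lambda\ne0$. Otherwise $[v,v']=a$ for some $v\in A^\lambda$, $v'\in A^{-\lambda}$. Put $F^k=\fu^kA^\C$ and choose $k$ with $v\in F^k\setminus F^{k+1}$. Then $a=-u_{v'}v\in F^{k+1}$ and
\[
\lambda(r_a)v=[a,v]-u_av=-u_va-u_av\in F^{k+1},
\]
a contradiction. Thus $A_1$ is an ideal, and its bracket is again triangular. If it is abelian, (i) holds. Otherwise $A_1$ is the Heisenberg algebra. An invariant complement of its centre has non-zero weights $\lambda,\mu$, and the centre has the different weight $\lambda+\mu$. The nilpotent map $u_a$ preserves both subspaces and is traceless on each of them, so it is a derivation. Hence $\ad a=r_a+u_a$ is a derivation of $A_1$, and (i) follows. Condition (ii) holds because $[A,A]\subset A_1$. If $A_1$ has a basis $v,v'$, then $[v,v']=0$ and the invariance of $\alpha$ gives
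\[
d\alpha(a,v,v')=\big(\tr(r_a|_{A_1})-\tr(\ad a|_{A_1})\big)\,\alpha(v,v')=0 .
\]

{\it Case 2: $A_0$ has a basis $a,b$.} Here $[a,b]=0$ and $\dim A_1\le2$. The restrictions of $u_a,u_b$ to $A_1$ are simultaneously strictly triangular, so $\ad a$ and $\ad b$ commute. If $A_1$ has a basis $v,v'$ and weights $\lambda,\mu$, then $[v,v']\in A_0$, and this bracket vanishes unless $\lambda+\mu=0$. In that case $\ad a$ and $\ad b$ are traceless on $A_1$. In either case they are derivations, which proves (i). If $\dim A\le3$, then $[A,A]\subset A_1$ and (ii) holds. For $A_1=\R v$ of weight $\lambda$ we have $r_a\alpha(b,v)=\lambda(r_a)\alpha(b,v)=\alpha(b,[a,v])$, and likewise with $a$ and $b$ interchanged. This gives $d\alpha(a,b,v)=0$.

\smallskip
{\it Case 3: $\dim A_0=4$.} Then $A=A_0$ is a Lie algebra and $W=0$.

\smallskip
In these three cases $T$ is a Lie form by Lemma 5.3. In the last one it may be a sum of two.

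\smallskip
{\it Case 4: $\dim A_0=3$.} Choose a basis with $[a_1,a_2]=\varepsilon a_3$, $\varepsilon\in\{0,1\}$, and $a_3$ central. Split $V=V_0\oplus V_1$ into the invariants and $V_1=\fr V$, and let $p_1,p_2,p_3\in N\cap V_0$ be the dual basis. By (\ref{small}), either $V_1\subset W$, or $V_1$ is a plane with two different weights. In both cases $T$ vanishes on $\Lambda^3V_1$. For $X\in V_0$ the nilpotent map $u_X$ commutes with $\fr$ and sends $W$ into $N$, so it vanishes on $V_1$. Therefore
\[
T=T_0+p_1\wedge r_1+p_2\wedge r_2+p_3\wedge r_3,\qquad T_0\in\Lambda^3V_0,\quad r_i:=r_{a_i}\in\so(V_1).
\]
Conditions (i)--(iii) hold inside $V_0$, where $\fr$ acts trivially, and thus $T_0$ is a Lie form. The $4$-form $J$ is even in $V_1$, and it vanishes on $\Lambda^4V_1$ because $T(V_1,V_1)\subset N$. For $X,Y\in V_0$ the endomorphism $J(X,Y,\cdot)$ acts on $V_1$ as $-r_{T(X,Y)}$. Hence
\[
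J=-\varepsilon\,p_1\wedge p_2\wedge r_3 .
\]
This computation uses only that the $r_i$ commute. It shows in the same way that $S:=p_3\wedge r_3$ and $T-S$ are Lie forms. For $\varepsilon=0$ we are done, and for $\varepsilon=1$ it remains to prove $S\in K(\g)$. Since $J(X,Y,\cdot,\cdot)\in\g$, the algebra $\g$ contains $r_3$, $p_1\wedge r_3V$ and $p_2\wedge r_3V$. For $y\in V_1$ it also contains
\[
-T_{r_3y}=p_1\wedge r_3r_1y+p_2\wedge r_3r_2y+p_3\wedge r_3^2y .
\]
As $r_3$ is semisimple, $r_3^2V_1=r_3V$. We obtain $p_3\wedge r_3V\subset\g$, and so all contractions of $S$ lie in $\g$. \qed

\section{An example in dimension nine}

The range of signatures in Theorem 5.1 cannot be enlarged.

\head{Theorem 6.1.} {\it If $\nu\ge4$ and $n\ge9$, there is a $12$-dimensional subalgebra $\g\subset\so(V)$ such that $K(\g)\ne L(\g)$.}

\head{Proof.} The space $V$ contains a non-degenerate subspace of dimension $9$ and index $4$. We let $\g$ act trivially on its orthogonal complement. This complement then lies in the kernel of every element of $K(\g)$, so we may assume $n=9$. Choose dual isotropic subspaces with bases $p_1,\ldots,p_4$ and $q_1,\ldots,q_4$, $\ip{p_i}{q_j}=\delta_{ij}$, and a vector $w$ orthogonal to both with $\ip ww=\pm1$. Let $N$ be the span of all $p_i$ and $E$ the span of $p_1,p_2,p_3$. The endomorphisms
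\[
\xi_1=p_2\wedge q_3+p_3\wedge q_4,\qquad\xi_2=-p_1\wedge q_3+p_4\wedge w,\qquad\xi_3=p_1\wedge q_4
\]
preserve $N$ and $E$ and map $w$ into $N$. Hence they normalize the subalgebra $\mathfrak a=\Lambda^2N\oplus(E\wedge w)$. Moreover,
\[
[\xi_1,\xi_2]=-\xi_3-p_3\wedge w,\qquad[\xi_1,\xi_3]=0,\qquad[\xi_2,\xi_3]=p_1\wedge w .
\]
Thus $\mathfrak a$ and the $\xi_i$ span a Lie algebra $\g$. It contains all contractions of
\[
T=p_1\wedge p_2\wedge q_3+p_1\wedge p_3\wedge q_4+p_2\wedge p_4\wedge w ,
\]
and $T_{q_1}=\xi_1$. An element $\xi\in a\xi_1+b\xi_2+c\xi_3+\mathfrak a$ acts on $V/N$ by
\[
q_1\mapsto-bq_3+cq_4+*w,\quad q_2\mapsto aq_3+*w,\quad q_3\mapsto aq_4+*w,\quad q_4\mapsto bw,\quad w\mapsto0,
\]
where $*$ stands for unspecified numbers. Any $S\in K(\g)$ induces a bracket on $V/N$ for which $w$ is central. Let $a(X),b(X)$ be the coefficients of $S_X$ and put $t(S):=a(q_1)$. Skew-symmetry gives $b(q_2)=t$ and $a(q_2)=0$, so that in $V/N$
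\[
S(q_1,q_2)=tq_3+*w,\quad S(q_1,q_3)=tq_4+*w,\quad S(q_2,q_3)=*w,\quad S(q_2,q_4)=tw .
\]
For the bracket $S$ we find $J(q_1,q_2,q_3)\equiv-t^2w$. The linear function $t$ therefore vanishes on $L(\g)$, whereas $t(T)=1$. \qed

\section{Parallel spinor lines and the torsion formula}

We turn to the existence problem. Let $(M^n,g)$ be oriented. The complex spinor bundle exists locally, and its projectivization is globally defined. We use the convention $X\cdot X=-\ip XX$. The spinor bundle carries a non-degenerate hermitian product, linear in the first argument, with $\ip{X\cdot\psi}\varphi=\pm\ip\psi{X\cdot\varphi}$, the sign depending on the signature only (see \cite{Ba}). Hence $4$-forms act as hermitian endomorphisms, while $2$-forms and $6$-forms are skew-hermitian.

A {\it non-null spinor line} is a section $\ell$ of the projectivized spinor bundle that is spanned locally by spinor fields $\psi$ with $\ip\psi\psi=\pm1$. Its algebraic type may vary from point to point. Denote by $e_j$ an orthonormal frame and by $e^j=\ip{e_j}{e_j}e_j$ the dual frame. The Dirac operator is $D^g=\sum e^j\cdot\nabla^g_{e_j}$, and $\sum e^j\cdot T_{e_j}=3T$ for every $3$-form $T$.

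\head{Lemma 7.1.} {\it For any two $3$-forms the following relation holds in the Clifford algebra:}
\[
S\cdot T+\sum_jS_{e^j}\cdot T_{e_j}\ \equiv\ -2\ip ST\qquad\bmod\ \Lambda^2\oplus\Lambda^6 .
\]

\head{Proof.} Put $Q=\sum S_{e^j}\wedge T_{e_j}$. On monomials in the $e_j$ one checks that $S\cdot T$ has the scalar part $\ip ST$ and the $4$-form part $-Q$. The second term has the scalar part $-\sum\ip{S_{e^j}}{T_{e_j}}=-3\ip ST$ and the $4$-form part $Q$. \qed

\head{Theorem 7.2.} {\it Let $\ell$ be a non-null spinor line on a manifold of arbitrary dimension and signature. For a local section $\psi$ with $\ip\psi\psi=\pm1$ define a real $1$-form $a$, a spinor-valued $1$-form $\Phi$ and a $3$-form $T$ by
\[
a(X)=\frac12\operatorname{Im}\frac{\ip{X\cdot D^g\psi+3\nabla^g_X\psi}\psi}{\ip\psi\psi},\qquad\Phi(X)=\nabla^g_X\psi-i\,a(X)\psi,
\]
\[
\ip TS=\frac23\sum_j\operatorname{Re}\frac{\ip{(S\cdot e^j+3\,e^j\haken S)\cdot\Phi(e_j)}\psi}{\ip\psi\psi}\qquad\text{for all }S\in\Lambda^3 .
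\]
The following conditions are equivalent:
\begin{itemize}
\item[1)] $\Phi(X)+\frac14(X\haken T)\cdot\psi=0$ for all vectors $X$.
\item[2)] There exists a metric connection with totally skew-symmetric torsion preserving $\ell$.
\end{itemize}
In this case the connection is unique and its torsion form is $T$.}

\head{Proof.} A connection with torsion form $H$ preserves $\ell$ if and only if
\begin{equation}\label{par}
\nabla^g_X\psi+\tfrac14H_X\cdot\psi=i\,b(X)\psi
\end{equation}
for some $1$-form $b$, which is real since $\ip\psi\psi$ is constant. Assume (\ref{par}). Its Clifford contraction is $D^g\psi+\frac34H\cdot\psi=i\,b\cdot\psi$. We multiply this equation by $X$ and add three times (\ref{par}). Since $X\cdot H=X\wedge H-H_X$, the terms containing $H_X$ cancel:
\[
X\cdot D^g\psi+3\nabla^g_X\psi+\tfrac34(X\wedge H)\cdot\psi=i\,(X\wedge b)\cdot\psi+2i\,b(X)\psi .
\]
The endomorphisms $X\wedge H$ and $i\,X\wedge b$ are hermitian. Taking the imaginary part of the product with $\psi$ we obtain $b=a$. Consequently $\Phi(X)=-\frac14H_X\cdot\psi$ and
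\[
\sum_j(S\cdot e^j+3S_{e^j})\cdot\Phi(e_j)=-\frac34\Big(S\cdot H+\sum_jS_{e^j}\cdot H_{e_j}\Big)\cdot\psi .
\]
Lemma 7.1 now yields $\ip TS=\ip HS$ for all $S$. Hence $H=T$, and 1) holds. Conversely, 1) is equation (\ref{par}) for $H=T$ and $b=a$. The locally defined connections agree on overlaps by the uniqueness just proved. \qed

\head{Remark 7.3.} On a Riemannian manifold every spinor line is non-null. A $G_2$-structure corresponds to the line of a real spinor in dimension $7$, and a $Spin(7)$-structure to the line of a real half-spinor in dimension $8$. In both cases $a=0$. Almost hermitian and almost contact metric structures correspond to lines of pure spinors in even and odd dimensions, respectively. Thus the torsion forms computed separately in \cite{FI} and \cite{Iv} are all given by one formula, which also covers their indefinite analogues. For a single spinor on a Riemannian manifold uniqueness is due to Agricola and Friedrich \cite{AF}.

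\head{Remark 7.4.} Null spinors have to be excluded. On the flat space of signature $(3,3)$ let $\psi$ be a constant spinor annihilated by a basis $p_1,p_2,p_3$ of an isotropic subspace. It is parallel for the torsion form $f\,p_1\wedge p_2\wedge p_3$, for any function $f$.

\section{Structure groups for which the connection always exists}

Every $Spin(7)$-structure admits a characteristic connection (see \cite{Iv}). In the Riemannian case, characterizations of $Spin(7)$ by this property were given by Friedrich \cite{Fr1,Fr2} and Nagy \cite{Na}. The dimension estimate used below goes back to \cite{Fr2}.

\head{Theorem 8.1.} {\it Let $G\subset O(V)$ be an arbitrary Lie subgroup. Every $G$-structure admits a characteristic connection if and only if $\g=\so(V)$, or $n=8$ and $\g^\C$ is $\mathfrak{spin}(7,\C)$ in its spin representation. In the second case the connection is unique.}

\head{Proof.} For a linear map $B:V\to\so(V)$, the frame $x\mapsto\exp B(x)$ defines a $G$-structure on the flat space $V$ with $\Gamma=B\bmod\g$ at the origin. Hence the property in question is the surjectivity of $\Theta$, and it depends only on the complexification.

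Let $\Theta$ be surjective. Then $\fm^\C$ contains no form $X\wedge Y\neq0$, because $X\otimes(X\wedge Y)$ would annihilate the image. For $n\le2$ this gives $\g=\so(V)$. Let $n\ge3$. A proper non-zero invariant subspace $U\subset V^\C$ would provide independent vectors $X\in U$, $Y\in U^\perp$, and $X\wedge Y\in\fm^\C$. Thus $V^\C$ is irreducible. As in Proposition 4.2 we pass to the compact form and assume that $V$ is Euclidean and $G$ is compact and connected.

The absence of decomposable forms in $\fm$ means that $\g X=X^\perp$ for all $X\ne0$, so $G$ is transitive on the sphere. By the classification of Montgomery, Samelson and Borel (see \cite{Be}, 7.13), the absolutely irreducible transitive groups are $SO(n)$, $Sp(k)Sp(1)$ with $n=4k\geq8$, and $G_2$, $Spin(7)$, $Spin(9)$ with $n=7,8,16$. Surjectivity requires $n\dim\fm\le\binom n3$, i.e.,
\[
3\dim\g\ \ge\ n^2-1 .
\]
Only $SO(n)$ and $Spin(7)$ satisfy this inequality. Conversely, $\Theta$ is trivially surjective for $\so(V)$. For $\mathfrak{spin}(7)$ it is injective by Theorem 4.1, and both spaces have dimension $56$. \qed

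\end{document}
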